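\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title[Vector-valued Sobolev spaces for arbitrary measures]{Vector-valued Sobolev spaces with respect to arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Lebesgue measure on an open subset of $\R^N$, the Sobolev space $W^{1,p}$ and the Sobolev-Reshetnyak space $R^{1,p}$ of functions with values in a Banach space $V$ are known to coincide exactly when $V$ has the Radon-Nikod\'ym property. We extend this to every complete separable metric measure space with a nontrivial Sobolev structure. We then determine when Lipschitz maps are dense in $R^{1,p}$ for every Radon measure on $\R^N$. This always holds for $N=1$. It is equivalent to the Radon-Nikod\'ym property for $N=2$, and to the Radon-Nikod\'ym and approximation properties together for $N\geq3$. The last criterion also applies to the class of spaces of finite Hausdorff dimension. In infinite dimension density can fail, even for real functions on a compact space.
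\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a Banach space, $\Omega\subset\R^N$ an open set and $1\le p<\infty$. Integration by parts in the sense of Bochner defines the Sobolev space $W^{1,p}(\Omega,V)$. Asking instead that the functions $\langle v^*,f\rangle$, $\|v^*\|\le1$, be Sobolev functions with a common $L^p$ bound for their gradients defines the Sobolev-Reshetnyak space $R^{1,p}(\Omega,V)$. Caama\~no, Jaramillo, Prieto and Ruiz de Alarc\'on proved in Theorem 4.6 of \cite{CJPR} that the two spaces agree exactly when $V$ has the Radon-Nikod\'ym property (RNP). By the Meyers-Serrin theorem, their result has a second form: smooth maps are dense in $R^{1,p}(\Omega,V)$ exactly when $V$ has the RNP.

A related characterization by difference quotients is due to Arendt and Kreuter \cite{AK}. Evseev \cite{Ev} replaced $L^p$ by Banach function spaces, and $R^{1,p}$ was described by weak$^*$ derivatives in \cite{CJP,CE}. These works concern Lebesgue measure. On a metric measure space, $R^{1,p}$ is the Newtonian space of \cite{HKST}. If the measure is doubling and supports a $p$-Poincar\'e inequality, Lipschitz maps are dense in it for every $V$ (see Chapter 8 of \cite{HKST}), and Cheeger and Kleiner \cite{CK} showed that they are differentiable almost everywhere when $V$ has the RNP.

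Less is known without these hypotheses. Real Lipschitz functions are dense in energy on every complete space (see \cite{EB}), and dense in norm if the Hausdorff dimension is finite \cite{EBS}. Whether they are always dense in norm is stated as an open problem in \cite{AILP,AILP2}. The closest vector-valued result is that of Garc\'{\i}a-Bravo, Ikonen and Zhu \cite{GIZ}: if real Lipschitz functions are dense in norm and $V$ has the metric approximation property, then $V$-valued Lipschitz maps are dense in energy. They leave open whether the hypothesis on $V$ can be dropped, and whether the conclusion holds in norm.

Our aim is to settle both forms of the theorem of \cite{CJPR} for arbitrary measures and all $1\le p<\infty$. The first form remains true on every metric measure space whose Sobolev structure is not trivial (Theorem \ref{WR}). The second depends on the dimension (Theorem \ref{main}). For $N\le2$, smooth maps are dense in $R^{1,p}$ for all Radon measures on $\R^N$ exactly when $V$ has the RNP. For $N\ge3$, the necessary and sufficient condition is that $V$ have both the RNP and Grothendieck's approximation property (AP). For $N\geq 2$ the same conditions characterize the density of Lipschitz maps. The examples that prove necessity answer both questions of \cite{GIZ} negatively. The sufficiency of RNP and AP extends to all spaces of finite Hausdorff dimension. It does not extend to all compact spaces, as we show by a negative solution of the scalar problem above (Example \ref{scalar}).

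Section 1 collects the Banach space facts that we need, and Section 2 introduces the vector fields against which we integrate by parts. In Section 3 we define and compare $W^{1,p}$ and $R^{1,p}$. Section 4 contains the density theorems. Section 5 contains the counterexamples and ends with the complete classification.

\section{Two properties of Banach spaces}

Banach spaces are real, vector integrals are Bochner integrals, $1\le p<\infty$, and $q$ is the conjugate exponent. After a change on a null set, a measurable $V$-valued function takes values in a separable closed subspace $V_0$. Such a subspace has a \emph{norming sequence}, that is, functionals $v_i^*$ in the unit ball of $V^*$ with $\|v\|=\sup_i|\langle v_i^*,v\rangle|$ for $v\in V_0$.

The RNP is equivalent to each of the following statements (Theorem 5.21 of \cite{BL} and Theorem III.1.5 of \cite{DU}):
\begin{enumerate}
\item[(R1)] Lipschitz maps $\R\to V$ are differentiable almost everywhere.
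\item[(R2)] For every finite measure $\nu$, every bounded operator $S:L^1(\nu)\to V$ has the form $S\varphi=\int\varphi\,\Theta\,d\nu$, with $\Theta\in L^\infty(\nu,V)$ and $\|\Theta\|_\infty=\|S\|$.
\end{enumerate}

The space $V$ has the AP if its identity can be approximated, uniformly on compact sets, by finite rank operators. By a theorem of Grothendieck (Theorem 1.e.4 of \cite{LT}), if $V$ fails the AP then there are $a_n\in V^*$ and $v_n\in V$ such that
\begin{equation}\label{groth}
\sum_n\|a_n\|\|v_n\|<\infty,\qquad \sum_n\langle a_n,v_n\rangle=1,\qquad \sum_n\langle a_n,v\rangle v_n=0\quad(v\in V).
\end{equation}

\begin{lemma}\label{APLp}
Suppose that $V$ has the AP, $F_1,\dots,F_n\in L^p(\mu,V)$ and $\varepsilon>0$. Then some finite rank operator $T$ on $V$ satisfies $\|F_j-TF_j\|_p<\varepsilon$ for all $j$.
\end{lemma}

\begin{proof}
Write $F_j=\sum_k s_{j,k}$ with $s_{j,k}$ simple and $M=\sum_{j,k}2^k\|s_{j,k}\|_p<\infty$. The vectors $2^{-k}v/\|v\|$, where $v$ is a nonzero value of some $s_{j,k}$, form a relatively compact set. If $I-T$ is bounded by $\delta$ on this set, then $\|F_j-TF_j\|_p\le\delta M$.
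\end{proof}

\section{Test fields on a metric measure space}

A \emph{metric measure space} is a complete separable metric space $X$ with a Borel measure $\mu$ that is finite on bounded sets. Let $\Omega\subset X$ be open, and let $\mathcal A$ be the algebra of real functions on $X$ that are Lipschitz on bounded sets. We write $\lip F(x)=\lim_{r\to0}\Lip(F|_{B(x,r)})$. The following objects are Di Marino's derivations with divergence \cite{DM}, with a restriction on their supports.

\begin{definition}
A \emph{test field} on $\Omega$ is a linear map $b:\mathcal A\to L^q(\mu)$ with $b(uv)=u\,b(v)+v\,b(u)$, for which there are functions $h\geq0$ and $\dv b$ in $L^q(\mu)$, vanishing outside a bounded set at positive distance from $X\setminus\Omega$, such that
$$
|b(u)|\le h\lip u\quad\text{a.e.},\qquad \int b(u)\,d\mu=-\int u\dv b\,d\mu\qquad(u\in\mathcal A).
$$
The least such $h$ is denoted by $|b|$.
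\end{definition}

Here and below, least functions are understood almost everywhere. They exist because the admissible functions are closed under countable infima. For $\varphi\in\mathcal A$ the product $\varphi b$ is a test field, with $|\varphi b|\le|\varphi||b|$ and $\dv(\varphi b)=\varphi\dv b+b(\varphi)$. The chain rule
\begin{equation}\label{chain}
b(\Psi(u_1,\dots,u_n))=\sum_i\partial_i\Psi(u_1,\dots,u_n)\,b(u_i)
\end{equation}
holds for polynomials $\Psi$, and by approximation for all $\Psi\in C^1(\R^n)$.

\begin{lemma}\label{euclid}
Let $X=\R^N$. Then $b\mapsto\vec b=(b(x_1),\dots,b(x_N))$ is a bijection from the test fields onto the set of $\vec b\in L^q(\mu,\R^N)$ with compact support in $\Omega$ such that the distribution $\dv(\vec b\mu)$ equals $\kappa\mu$ for some $\kappa\in L^q(\mu)$. Moreover $\dv b=\kappa$ and $|b|=|\vec b|$.
\end{lemma}

\begin{proof}
Let $b$ be a test field and $\kappa=\dv b$. By \eqref{chain}, $b(\varphi)=\vec b\cdot\nabla\varphi$ for smooth $\varphi$. Hence $\dv(\vec b\mu)=\kappa\mu$, and linear functions $\varphi$ give $|\vec b|\le|b|$. Also
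\begin{equation}\label{determ}
\int\varphi\,b(u)\,d\mu=-\int u\,(\varphi\kappa+\vec b\cdot\nabla\varphi)\,d\mu\qquad(u\in\mathcal A),
\end{equation}
so $\vec b$ determines $b$.

Conversely, let $\vec b$ and $\kappa$ be given. For $u\in\mathcal A$ take smooth $u_n\to u$ locally uniformly, with locally uniformly bounded gradients. The functions $\vec b\cdot\nabla u_n/|\vec b|$ are bounded in $L^\infty(|\vec b|\mu)$, and $\int\varphi\,\vec b\cdot\nabla u_n\,d\mu$ tends to the right side of \eqref{determ}. They therefore have a weak$^*$ limit $\theta$ that does not depend on $(u_n)$. Put $b(u)=\theta|\vec b|$. Linearity and the Leibniz rule pass to the limit. Taking mollifications for $u_n$ gives $|b(u)|\le|\vec b|\lip u$.
\end{proof}

\section{The spaces $W^{1,p}(\Omega,V)$ and $R^{1,p}(\Omega,V)$}

Given $f\in L^p(\Omega,V)$ and a test field $b$, we call $\partial_bf\in L^1(\Omega,V)$ the \emph{weak derivative of $f$ along $b$} if
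\begin{equation}\label{ibp}
\int\varphi\,\partial_bf\,d\mu=-\int f\dv(\varphi b)\,d\mu\qquad\text{for all bounded }\varphi\in\mathcal A.
\end{equation}
It is unique and commutes with bounded operators. Using a quotient map, we see that if $f$ takes values in a closed subspace then so does $\partial_bf$.

\begin{definition}
The space $W^{1,p}(\Omega,V)$ consists of the $f\in L^p(\Omega,V)$ for which there is $0\le g\in L^p(\Omega)$ such that, for every test field $b$, the derivative $\partial_bf$ exists and $\|\partial_bf\|\le g|b|$ a.e. For $u\in W^{1,p}(\Omega):=W^{1,p}(\Omega,\R)$, the least such $g$ is denoted by $g_u$.

The space $R^{1,p}(\Omega,V)$ consists of the $f\in L^p(\Omega,V)$ for which there is $g\in L^p(\Omega)$ such that $\langle v^*,f\rangle\in W^{1,p}(\Omega)$ and $g_{\langle v^*,f\rangle}\le g$ a.e.\ whenever $\|v^*\|\le1$. The least such $g$ is denoted by $g_f$, and $\|f\|_{R^{1,p}}=\|f\|_p+\|g_f\|_p$.
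\end{definition}

\begin{remark}\label{consistent}
For Lebesgue measure on $\Omega\subset\R^N$ these are the spaces of \cite{CJPR}. Indeed, the fields $\vec b=\varphi\xi$, with $\varphi\in C_0^\infty(\Omega)$ and $\xi\in\R^N$, produce the classical weak derivatives. Conversely, mollifying a classical Sobolev function gives $\partial_bf=\sum_i b(x_i)\,\partial f/\partial x_i$. In particular $g_u=|\nabla u|$.

On any metric measure space, the main theorem of \cite{AILP} identifies $W^{1,p}(X)$ with the Newtonian space $N^{1,p}(X)$, and $g_u$ with the minimal $p$-weak upper gradient. (Cut-off functions show that our restriction on supports is immaterial.) By Theorem 7.1.20 of \cite{HKST}, stated there for measures of full support, the same identification holds between $R^{1,p}(X,V)$ and $N^{1,p}(X,V)$.
\end{remark}

\begin{lemma}\label{basic}
Let $f\in L^p(\Omega,V)$ and $0\le g\in L^p(\Omega)$.
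\begin{enumerate}
\item We have $f\in R^{1,p}(\Omega,V)$ and $g_f\le g$ if and only if
$$\Big\|\int f\dv b\,d\mu\Big\|\le\int g|b|\,d\mu\quad\text{for every test field }b.$$
For fixed $g$, this condition is preserved under $L^p$ limits of $f$.
\item $W^{1,p}(\Omega,V)$ is a closed subspace of $R^{1,p}(\Omega,V)$. For $f$ in it, $g_f$ is the least $g$ with $\|\partial_bf\|\le g|b|$ for all $b$.
\item Every Lipschitz map $F$ with bounded support is in $R^{1,p}(\Omega,V)$, and $g_F\le\lip F$. If $f\in R^{1,p}(\Omega,V)$ and $\varphi$ is bounded and Lipschitz, then $g_{\varphi f}\le|\varphi|g_f+\|f\|\lip\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Necessity follows from \eqref{ibp} for $\langle v^*,f\rangle$ with $\varphi=1$. Conversely, the inequality applied to $\varphi b$ shows that
\begin{equation}\label{Sb}
S_b\varphi=-\int f\dv(\varphi b)\,d\mu
\end{equation}
extends to an operator $S_b:L^1(g|b|\mu)\to V$ of norm at most one. If $\|v^*\|\le1$, then $v^*\circ S_b$ is represented by a function $\theta$ with $|\theta|\le1$, and $\partial_b\langle v^*,f\rangle=\theta g|b|$.

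(2) The inclusion and the description of $g_f$ follow from $\partial_b\langle v^*,f\rangle=\langle v^*,\partial_bf\rangle$ by means of a norming sequence. If $f_n\in W^{1,p}$ and $f_n\to f$ in $R^{1,p}$, then $(\partial_bf_n)$ is Cauchy in $L^1$. Its limit is $\partial_bf$ and has norm at most $g_f|b|$.

(3) It suffices to treat scalar functions, for which the Leibniz rule gives $\partial_bF=b(F)$ and $\partial_b(\varphi f)=\varphi\,\partial_bf+f\,b(\varphi)$.
\end{proof}

If $\Omega$ has no test field other than zero, both spaces are $L^p(\Omega,V)$ for every $V$. This is the only case in which the theorem of \cite{CJPR} fails.

\begin{theorem}\label{WR}
Let $\Omega$ be an open subset of a metric measure space, and suppose that $\Omega$ has a nonzero test field. Then $V$ has the RNP if and only if $W^{1,p}(\Omega,V)=R^{1,p}(\Omega,V)$.
\end{theorem}

\begin{proof}
Let $V$ have the RNP and $f\in R^{1,p}(\Omega,V)$. By (R2), the operator \eqref{Sb} on $L^1(g_f|b|\mu)$ is represented by some $\Theta$ with $\|\Theta\|\le1$. Then $\partial_bf=g_f|b|\Theta$, so $f\in W^{1,p}(\Omega,V)$.

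Assume now that the spaces are equal. Choose $b$ and $u\in\mathcal A$ with $b(u)\ne0$. Replacing $b$ by some $\varphi b$, we may assume that $\int b(u)\,d\mu\neq0$. Let $\lambda$ and $\nu$ be the images under $u$ of the signed measures $b(u)\mu$ and $(\dv b)\mu$. They are finite and compactly supported, $\lambda\ne0$, and \eqref{chain} gives $\lambda'=\nu$ as distributions. Thus $\lambda=\beta\mathcal L^1$ with $\beta(t)=\nu((-\infty,t])$. Since $\beta$ is right continuous, $|\beta|\ge c>0$ on some open interval $I$.

Let $h:\R\to V$ be Lipschitz. Let $E\subset\Omega$ be a bounded Borel set off which $|b|$ and $\dv b$ vanish, and let $\eta$ be Lipschitz with bounded support and equal to $1$ on $E$. Then $f=\eta\,(h\circ u)$ is in $R^{1,p}(\Omega,V)$, so $\partial_bf$ exists. Let $\sigma$ be the image of $\mu|_E$ under $u$. The conditional expectation of $\partial_bf$ given $u$, with respect to $\mu|_E$, has the form $\Theta\circ u$ with $\Theta\in L^1(\sigma,V)$. For $\psi\in C_0^\infty(\R)$ and $v^*\in V^*$, formula \eqref{ibp} with $\varphi=\psi\circ u$ gives
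$$
\int\psi\langle v^*,\Theta\rangle\,d\sigma=-\int\langle v^*,h\rangle\,(\psi\,d\nu+\psi'\beta\,dt)=\int\langle v^*,h\rangle'\,\psi\beta\,dt.
$$
If $s$ is the density of the absolutely continuous part of $\sigma$, it follows that $\langle v^*,h\rangle'=\langle v^*,s\Theta/\beta\rangle$ a.e.\ on $I$. Hence $h$ is an indefinite integral of $s\Theta/\beta\in L^1(I,V)$, and is differentiable a.e.\ on $I$. Applying this to the translates of $h$ proves (R1).
\end{proof}

\section{The spaces $H^{1,p}(X,V)$}

From now on $\Omega=X$. When $X=\R^N$ we display the measure in the notation.

\begin{definition}
The space $H^{1,p}(X,V)$ is the closure in $R^{1,p}(X,V)$ of the Lipschitz maps with bounded support and finite-dimensional range.
\end{definition}

By Lemma \ref{basic}, $H^{1,p}\subset W^{1,p}\subset R^{1,p}$. We begin with the scalar theory. The duality argument in the next lemma goes back to \cite{BBS}.

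\begin{lemma}\label{smooth}
For each $u\in W^{1,p}(\R^N,\mu)$ there is $G_u\in L^p(\mu,\R^N)$ with $|G_u|=g_u$ and $\partial_bu=G_u\cdot\vec b$ for all $b$. Moreover, there are $\varphi_n\in C_0^\infty(\R^N)$ with $\varphi_n\to u$ and $\nabla\varphi_n\to G_u$ in $L^p(\mu)$.
\end{lemma}

\begin{proof}
The functional $\vec b\mapsto-\int u\dv b\,d\mu$ is bounded by the norm of $L^1(g_u\mu,\R^N)$. By the Hahn-Banach theorem it equals $\int G_u\cdot\vec b\,d\mu$ for some $G_u$ with $|G_u|\le g_u$. Applying this to the fields $\varphi b$ gives $\partial_bu=G_u\cdot\vec b$, and so $g_u\le|G_u|$.

Suppose that $(\kappa,\vec b)\in L^q(\mu,\R^{1+N})$ annihilates all pairs $(\varphi,\nabla\varphi)$ with $\varphi\in C_0^\infty$. Then $\dv(\vec b\mu)=\kappa\mu$. By Lemma \ref{euclid}, $\eta\vec b$ is a test field for $\eta\in C_0^\infty$, and so
$$\int\eta\,(\kappa u+\vec b\cdot G_u)\,d\mu=-\int u\,\vec b\cdot\nabla\eta\,d\mu.$$
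Letting $\eta\uparrow1$ with $\|\nabla\eta\|_\infty\to0$, we find that $(\kappa,\vec b)$ annihilates $(u,G_u)$. A second use of the Hahn-Banach theorem finishes the proof.
\end{proof}

It follows that $H^{1,p}(\R^N,\mu;V)$ is the closure of $C_0^\infty(\R^N,V)$. Indeed, a smooth compactly supported map is approximated in $C^1$ by Riemann sums of its mollifications, and these have finite-dimensional range.

\begin{lemma}\label{charts}
Let $X$ have finite Hausdorff dimension. Then $H^{1,p}(X,\R)=W^{1,p}(X)$. Also, for some $n$, one can assign measurable maps $\vec b,G_u:X\to\R^n$ to the test fields $b$ and the functions $u\in W^{1,p}(X)$ so that $\partial_bu=G_u\cdot\vec b$ a.e.
\end{lemma}

\begin{proof}
For $X=\R^N$ this is Lemma \ref{smooth}. In general we use Remark \ref{consistent} and the following results of Eriksson-Bique and Soultanis (see Section 1.3 of \cite{EBS}). Lipschitz functions with bounded support are dense in $N^{1,p}(X)$. Up to a null set, $X$ is a countable union of Borel sets $U_j$ with Lipschitz maps $\phi_j:X\to\R^{n_j}$, $n_j\le\dim_HX$. Each $u\in N^{1,p}(X)$ has a measurable differential $G_u$ on $U_j$, such that along $p$-almost every curve $\gamma$
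$$(u\circ\gamma)'(t)=G_u(\gamma(t))\cdot(\phi_j\circ\gamma)'(t)\quad\text{for a.e. }t\in\gamma^{-1}(U_j).$$

We may take the $U_j$ disjoint and bounded, the $\phi_j$ with bounded support and, adding zero coordinates, all $n_j$ equal to $n$. For $\xi\in\mathbb Q^n$, the formula above gives $g_{u-\xi\cdot\phi_j}\le\Lip(\phi_j)|G_u-\xi|$ a.e.\ on $U_j$. Setting $\vec b=b(\phi_j)$ on $U_j$, we get $|\partial_bu-\xi\cdot\vec b|\le\Lip(\phi_j)|G_u-\xi||b|$ a.e.\ there. Now let $\xi\to G_u(x)$.
\end{proof}

\begin{theorem}\label{HWAP}
If $X$ has finite Hausdorff dimension and $V$ has the AP, then $H^{1,p}(X,V)=W^{1,p}(X,V)$.
\end{theorem}

\begin{proof}
Let $f\in W^{1,p}(X,V)$ take values in a separable closed subspace with norming sequence $(v_i^*)$, and put $u_i=\langle v_i^*,f\rangle$. Let $\Sigma$ be the family of maps which, on each piece of some countable Borel partition, agree with a map $\partial_bf/|b|$. Quotients are taken to be zero where $|b|=0$. Each $F\in\Sigma$ satisfies $\|F\|\le g_f$. By Lemma \ref{charts}, there is $\xi_F:X\to\R^n$ with $\langle v_i^*,F\rangle=G_{u_i}\cdot\xi_F$ a.e.\ for all $i$. Hence any $n+1$ members of $\Sigma$ are linearly dependent at almost every point.

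Choose $F_1,\dots,F_n\in\Sigma$ recursively so that, with $E_j(x)=\spn\{F_1(x),\dots,F_j(x)\}$ and $E_0=\{0\}$,
\begin{equation}\label{greedy}
\dist(F,E_{j-1})\le2\dist(F_j,E_{j-1})\quad\text{a.e., for every }F\in\Sigma.
\end{equation}
This is possible because the essential supremum of the left sides is the supremum of countably many of them, and $\Sigma$ is closed under countable gluing.

Fix $F\in\Sigma$ and a point outside a suitable null set. At this point $F\in E_n$. This follows from linear dependence if $F_1,\dots,F_n$ are independent, and from \eqref{greedy} otherwise. Let $C$ be the absolutely convex hull of $F,F_1,\dots,F_n$. By \eqref{greedy}, each $v\in tC\cap E_j$ can be written as $\alpha F_j+v'$ with $|\alpha|\le2t$ and $v'\in3tC\cap E_{j-1}$. Iterating, $F=\sum\alpha_jF_j$ with $|\alpha_j|\le3^n$. By Lemma \ref{basic}(2), every bounded operator $T$ on $V$ therefore satisfies
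$$g_{f-Tf}\le3^n\sum_j\|F_j-TF_j\|.$$
Lemma \ref{APLp}, applied to $f,F_1,\dots,F_n$, makes $\|f-Tf\|_{R^{1,p}}$ arbitrarily small with $T$ of finite rank. Finally, $Tf\in H^{1,p}(X,V)$ by the scalar case.
\end{proof}

In the plane the AP can be dispensed with, thanks to the following known extension theorem.

\begin{lemma}\label{ext}
There is a universal constant $L$ with the following property. Let $Y$ be a geodesic metric space that admits a continuous injection into $\R^2$. Then every $1$-Lipschitz map from a finite subset of $Y$ into a Banach space has an $L$-Lipschitz extension to $Y$.
\end{lemma}

Indeed, by Theorem 2 of J{\o}rgensen and Lang \cite{JL}, which builds on work of Fujiwara and Papasoglu, $Y$ has Nagata dimension at most $2$ with a universal constant. So do its subsets. The extension theorem of Lang and Schlichenmaier \cite{LS} then applies, with a constant depending only on these data (see \cite{Basso} for an explicit bound). For Riemannian surfaces, such extensions were obtained earlier by Lee and Naor \cite{LN}.

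\begin{lemma}\label{bounded}
Let $N\le2$ and $f\in R^{1,p}(\R^N,\mu;V)$. There are Lipschitz maps $F_n$ with bounded support and finite-dimensional range such that $F_n\to f$ and $(g_{F_n}-8Lg_f)^+\to0$ in $L^p(\mu)$.
\end{lemma}

\begin{proof}
Fix a ball $B$ and $M,\delta>0$, and put $B_M=B\cap\{\|f\|\le M\}$. By Lusin's theorem, $f$ is continuous on a compact set $E\subset B_M$ with $\mu(B_M\setminus E)<\delta$. As $f(E)-f(E)$ is compact, there are finitely many $u_i=\langle v_i^*,f\rangle$, $\|v_i^*\|\le1$, with
$$\|f(x)-f(y)\|\le\max_i|u_i(x)-u_i(y)|+\delta\qquad(x,y\in E).$$
Lemma \ref{smooth} gives $\varphi_i\in C_0^\infty$ such that $\sum_i\|\nabla\varphi_i-G_{u_i}\|_p<\delta$, and such that $|\varphi_i-u_i|\le\delta$ on a set $E'\subset E$ with $\mu(B_M\setminus E')<\delta$. Put $\rho=\delta+\max_i|\nabla\varphi_i|$, and let $d_\rho(x,y)$ be the infimum of $\int_\gamma\rho\,ds$ over the curves from $x$ to $y$. This metric is geodesic and bi-Lipschitz equivalent to the Euclidean one, and
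$$\|f(x)-f(y)\|\le d_\rho(x,y)+3\delta\qquad(x,y\in E').$$

Let $Z$ be a maximal $\delta$-separated subset of $(E',d_\rho)$. It is finite and $f|_Z$ is $4$-Lipschitz. Extend $f|_Z$ by Lemma \ref{ext} to a map into $\spn f(Z)$, and compose with the radial retraction onto the ball of radius $M$. The resulting map $F$ is $8L$-Lipschitz for $d_\rho$, so
$$\lip F\le8L\rho\le8L\Big(g_f+\delta+\sum_i|\nabla\varphi_i-G_{u_i}|\Big)\quad\text{a.e.}$$
Moreover $\|f-F\|$ is at most $(4+8L)\delta$ on $E'$, at most $2M$ on $B_M\setminus E'$, and at most $2\|f\|$ on $B\setminus B_M$. Taking $M$ large and then $\delta$ small, we make $f-F$ and $(\lip F-8Lg_f)^+$ arbitrarily small in $L^p(B)$.

Do this with $B=B(0,n+2)$ and error $1/n$. Put $F_n=\eta_nF$, where $0\le\eta_n\le1$ is $1$-Lipschitz, equals $1$ on $B(0,n)$ and vanishes off $B(0,n+1)$. Then $g_{F_n}\le\eta_n\lip F+\|F\|\lip\eta_n$, and the last term tends to $0$ in $L^p$ because $f\in L^p$.
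\end{proof}

The constant $8L$ does no harm, because the approximation can be localized.

\begin{lemma}\label{local}
Let $N\le2$ and $f\in R^{1,p}(\R^N,\mu;V)$. Suppose that $\inf_ig_{f-A_i}=0$ a.e.\ for a sequence of Lipschitz maps $A_i$ with bounded support. Then $f$ is a limit in $R^{1,p}$ of Lipschitz maps with bounded support. If each $A_i$ has finite-dimensional range, then $f\in H^{1,p}(\R^N,\mu;V)$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $m$ with $\|\min_{i\le m}g_{f-A_i}\|_p<\varepsilon$. This minimum equals $\sum_i\chi_{E_i}g_{f-A_i}$ for a Borel partition $E_1,\dots,E_m$. Approximate $(\chi_{E_i})_{i\le m}$ a.e.\ by Lipschitz maps and project onto the standard simplex. By dominated convergence we get Lipschitz functions $\varphi_i\ge0$ with $\sum\varphi_i=1$ and $\|\sum\varphi_ig_{f-A_i}\|_p<\varepsilon$.

Let $(F_{i,n})_n$ be given by Lemma \ref{bounded} for $f-A_i$, and put $F_n=\sum_i\varphi_i(A_i+F_{i,n})$. Then $F_n\to f$ in $L^p$ and
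$$g_{f-F_n}\le\sum_i\varphi_i\,(g_{f-A_i}+g_{F_{i,n}})+\sum_i\Lip(\varphi_i)\,\|f-A_i-F_{i,n}\|.$$
Hence $\limsup_n\|f-F_n\|_{R^{1,p}}\le(1+8L)\varepsilon$.
\end{proof}

\begin{theorem}\label{plane}
Let $V$ be any Banach space and $\mu$ any Radon measure on $\R^N$.
\begin{enumerate}
\item If $N\le2$, then $H^{1,p}(\R^N,\mu;V)=W^{1,p}(\R^N,\mu;V)$.
\item If $N=1$, then Lipschitz maps with bounded support are dense in $R^{1,p}(\R,\mu;V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma \ref{local}. Let $f$ take values in a separable closed subspace $V_0$ with norming sequence $(v_i^*)$, and put $u_i=\langle v_i^*,f\rangle$. Choose a countable $\mathbb Q$-linear space of test fields $b_j$ such that the $\vec b_j$ are dense among all $\vec b$ in the norm of $L^1(\mu)$. Put $T_x=\spn\{\vec b_j(x):j\geq1\}$. Every test field satisfies $\vec b(x)\in T_x$ a.e.

(1) Let $f\in W^{1,p}$. For almost every $x$ we have $\langle v_i^*,\partial_{b_j}f(x)\rangle=G_{u_i}(x)\cdot\vec b_j(x)$ for all $i,j$. So there is a unique linear map $D_x:T_x\to V_0$ with $\langle v_i^*,D_x\xi\rangle=G_{u_i}(x)\cdot\xi$ for all $i$. It follows that $\partial_bf(x)=D_x\vec b(x)$ a.e., for each $b$. For a linear map $A:\R^N\to V_0$, the function
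$$h_A(x)=\|D_x-A|_{T_x}\|=\sup_j\frac{\|\partial_{b_j}f(x)-A\vec b_j(x)\|}{|\vec b_j(x)|}$$
is measurable. If $\eta_k\in C_0^\infty$ equals $1$ on $B(0,k)$, Lemma \ref{basic}(2) gives $g_{f-\eta_kA}\le h_A$ a.e.\ on $B(0,k)$. Thus the maps $\eta_kA$, with $A$ in a countable dense set, are as required.

(2) Let $f\in R^{1,p}$. Where $T_x=\{0\}$ we have $g_f=0$ a.e., so it suffices to deal with each set $\{\vec b_j\ne0\}$. The derivative of $\vec b_j\mu$ is a finite measure, so $\vec b_j\mu=\beta\mathcal L^1$ with $\beta$ of bounded variation. Hence $\{\vec b_j\neq0\}$ is covered, up to a $\mu$-null set, by countably many bounded intervals $I$ with $\inf_I|\beta|>0$.

On such an interval, $\mathcal L^1$ and $|\vec b_j|\mu$ have the same null sets, and $L^p(\mu)$ maps boundedly into $L^1(I,\mathcal L^1)$ by H\"older's inequality. By Lemma \ref{smooth}, each $u\in W^{1,p}(\R,\mu)$ lies in the classical space $W^{1,1}(I)$, with $u'=G_u$. Applying this to the $u_i$ gives $\|f(y)-f(x)\|\le\int_x^yg_f\,dt$ for $x<y$ in $I$ outside a Lebesgue null set. So $f$ is Lipschitz on the set $E_k$ of the remaining points at which the maximal function of $g_f\chi_I$ is at most $k$. These sets cover almost all of $I$.

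By affine interpolation, $f|_{E_k}$ extends to a Lipschitz map $A$ with bounded support. Each $u=\langle v^*,f-A\rangle$ vanishes on $E_k$, so $g_u=|u'|=0$ Lebesgue-a.e.\ on $E_k$. Thus $g_{f-A}=0$ $\mu$-a.e.\ on $E_k\cap\{\vec b_j\ne0\}$. The countably many maps $A$ so obtained, together with $0$, are as required.
\end{proof}

\section{Obstructions to density}

We first show that the restriction on the dimension in Theorem \ref{HWAP} cannot be omitted, even for $V=\R$. An infinite product of intervals was used in \cite{ACDM} to produce a nonreflexive Sobolev space. We multiply such a product by a Cantor set.

\begin{example}\label{scalar}
Give $X=\{0,1\}^{\mathbb N}\times\prod_{n\ge1}[0,2^{-n}]$ the product of the uniform probability measures and the metric
$$d((s,t),(s',t'))=\sum_n4^{-n}|s_n-s_n'|+\sum_n|t_n-t_n'|,$$
for which it is compact. Then $f(s,t)=\sum_n(-1)^{s_n}t_n$ belongs to $W^{1,p}(X)$, and $\|g_{f-A}\|_p\ge1$ for every Lipschitz function $A$.
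\end{example}

\begin{proof}
The partial sums $f_m$ are Lipschitz, and $\lip f_m\le1$ because $s_1,\dots,s_m$ are locally constant. They converge uniformly, so $f\in W^{1,p}(X)$ by Lemma \ref{basic}(1). Take $\psi\in C_0^\infty(0,1)$ with $0\le\psi\le1$. By Fubini's theorem,
$$b_n(u)=(-1)^{s_n}\psi(2^nt_n)\,\partial u/\partial t_n$$
is a test field with $|b_n|\le1$ and $\dv b_n=(-1)^{s_n}2^n\psi'(2^nt_n)$, and $-\int f\dv b_n\,d\mu=\int_0^1\psi$. Changing $s_n$ preserves $\mu$, moves points by $4^{-n}$ and reverses the sign of $\dv b_n$. Therefore $|\int A\dv b_n\,d\mu|\le2^{-n}\|\psi'\|_\infty\Lip(A)$. Using Lemma \ref{basic}(1) and letting $n\to\infty$, we get $\|g_{f-A}\|_p\ge\|g_{f-A}\|_1\ge\int_0^1\psi$. The last integral can be taken arbitrarily close to $1$.
\end{proof}

When the RNP fails, the same mechanism works in the plane. Put $r_j=2^{-j}+4^{-j}$ and $C=\{\sum_{j\geq1}s_jr_j:s_j\in\{0,1\}\}$. Since $\sum_{i>j}r_i=2^{-j}+4^{-j}/3<r_j$, this is a Cantor set with $\mathcal L^1(C)=1$ on which the digits $s_j$ are locally constant. The map $\iota_j:C\to C$ that changes the $j$-th digit is a piecewise translation by $\pm r_j$, so it preserves $\mathcal L^1$.

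\begin{proposition}\label{noRNP}
Let $N\ge2$ and let $\mu$ be Lebesgue measure restricted to $C\times[0,1]^{N-1}$. If $V$ fails the RNP, then Lipschitz maps are not dense in $R^{1,p}(\R^N,\mu;V)$.
\end{proposition}

\begin{proof}
By (R1) and reflection, there is a $1$-Lipschitz, $1$-periodic map $h:\R\to V$ that is not differentiable almost everywhere. Let $\Var$ denote variation on $[0,1]$. We claim that $\Var(h(\cdot+a)-h)$ does not tend to $0$ as $a\downarrow0$. Otherwise the $C^1$ maps $h_a=a^{-1}\int_0^ah(\cdot+t)\,dt$ would satisfy $\Var(h_a-h)\to0$. Their derivatives would converge in $L^1([0,1],V)$, and $h$ would be an indefinite Bochner integral.

So there are $c>0$ and $0<\alpha_n<2^{-n}$ such that $k_n=h(\cdot+\alpha_n)-h$ has a variation sum larger than $c$, over a partition of $[0,1]$ into $m_n$ intervals. By periodicity, each translate of $k_n$ has such a sum with at most $m_n+1$ intervals. Choose $j_1<j_2<\cdots$ with $m_nr_{j_n}\to0$. For $(s,t,y)\in C\times[0,1]\times[0,1]^{N-2}$ put
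$$f(s,t,y)=h\Big(t+\sum_n\alpha_ns_{j_n}\Big).$$
Truncating the series gives maps that converge uniformly to $f$. They have compactly supported Lipschitz extensions with $\lip\le1$ on the support of $\mu$. Thus $f\in R^{1,p}$ by Lemma \ref{basic}.

Let $A\in R^{1,p}$ be Lipschitz, $F=f-A$ and $\Phi(s,y)=\Var F(s,\cdot,y)$. The test fields $\varphi\,\partial/\partial t$, with $\varphi\in C_0^\infty(\{0<t<1\})$, show that $|\partial_t\langle v^*,F\rangle|\le g_F$ a.e.\ for $\|v^*\|\leq1$. As $F$ is Lipschitz in $t$, a norming sequence gives $\Phi(s,y)\le\int_0^1g_F(s,t,y)\,dt$ for a.e.\ $(s,y)$. On the other hand, $f(\iota_{j_n}s,\cdot,y)-f(s,\cdot,y)$ is a translate of $\pm k_n$, while the corresponding difference for $A$ is bounded by $\Lip(A)r_{j_n}$. Hence
$$\Phi(s,y)+\Phi(\iota_{j_n}s,y)\ge c-2(m_n+1)\Lip(A)\,r_{j_n}.$$
Integrating and letting $n\to\infty$, we obtain $\|g_{f-A}\|_p\ge\|g_{f-A}\|_1\ge c/2$.
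\end{proof}

The proof also works with $X=C\times[0,1]^{N-1}$ as the ambient space. Taking $V=c_0$ shows that the density in energy proved in \cite{GIZ} cannot be improved to density in norm.

We turn to the necessity of the AP. A \emph{charge} on a set $Q\subset V$ is a finitely supported function $m:Q\to V^*$ with $\sum_vm(v)=0$. Its \emph{cost} and \emph{trace} are
$$
\|m\|_Q=\inf\sum_i\|a_i\|\,\|v_i^+-v_i^-\|,\qquad \tr m=\sum_v\langle m(v),v\rangle,
$$
where the infimum runs over the finite representations $m=\sum_ia_i(\delta_{v_i^+}-\delta_{v_i^-})$ with $a_i\in V^*$ and $v_i^\pm\in Q$. Clearly $|\tr m|\le\|m\|_Q$. Translation by $v$, denoted by $\sigma_v$, preserves the trace.

The operators $U_k$ in the next proof are the liftings of Godefroy and Kalton \cite{GK}. Their lifting was used in \cite{GO,HLP} to construct compact metric spaces whose Lipschitz-free spaces fail the AP.

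\begin{lemma}\label{charges}
Suppose that $V$ fails the AP. There is a biorthogonal system $(z_j,z_j^*)_{j\geq1}$, with $\|z_j\|=2^{-j}$ and with the $z_j^*$ separating the points of $V_0=\overline{\spn}\{z_j\}$, that has the following property. There are integers $n_k\geq1$ and charges $m_k$ on the compact convex sets
$$Q_k=\Big\{\sum_{j>k}t_jz_j:0\le t_j\le1\Big\}\qquad(k\ge0)$$
such that $m_0=0$, $\tr m_k\to1$ and
\begin{equation}\label{summable}
\sum_{k\ge1}\Big\|\frac1{n_k}\sum_{i=1}^{n_k}\sigma_{iz_k/n_k}m_k-m_{k-1}\Big\|_{Q_{k-1}}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Take $a_n,v_n$ as in \eqref{groth} and let $V_0=\overline{\spn}\{v_n\}$. This space is infinite-dimensional, since otherwise the zero operator on it would have trace $1$. Let $(z_j,z_j^*)$ be a Markushevich basis of $V_0$ (Proposition 1.f.3 of \cite{LT}) with $\|z_j\|=2^{-j}$, and extend the $z_j^*$ to $V$. Put $P_kv=\sum_{j\le k}\langle z_j^*,v\rangle z_j$, so that $I-P_k$ maps $V_0$ into $Y_k=\overline{\spn}\{z_j:j>k\}$.

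Let $\mathcal G_k$ be the completion of the charges on $Q_k$ under the cost, and let $\mathcal F_k$ be the analogous completion of the real-valued charges. This is the Lipschitz-free space over $Q_k$. By Kantorovich duality, its norm is the supremum of the pairings with $1$-Lipschitz functions. Multiplication extends to a bilinear contraction $V^*\times\mathcal F_k\to\mathcal G_k$, and the trace extends to $\mathcal G_k$. For $0\le t\le1$, the translation $\sigma_{tz_k}$ extends to contractions $\mathcal F_k\to\mathcal F_{k-1}$ and $\mathcal G_k\to\mathcal G_{k-1}$. These are strongly continuous in $t$, as one checks on charges.

With $dt$ the product measure on $[0,1]^{\mathbb N}$, define for $j>k$
$$U_kz_j=\int(\delta_{v(t)+z_j}-\delta_{v(t)})\,dt\in\mathcal F_k,\qquad\text{where } v(t)=\sum_{i>k,\ i\ne j}t_iz_i,$$
and extend linearly. Let $v=\sum_{j=k+1}^l\alpha_jz_j$, let $\phi$ be $1$-Lipschitz on $Q_k$, and put $\Phi(t)=\phi(\sum_{i>k}t_iz_i)$. Rademacher's theorem in the variables $t_{k+1},\dots,t_l$ gives
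$$\langle\phi,U_kv\rangle=\int\sum_j\alpha_j\,\partial_j\Phi\,dt\le\|v\|.$$
So $U_k$ extends to a contraction $Y_k\to\mathcal F_k$. Checking on the vectors $z_j$, we obtain for $v\in Y_k$ and $a\in V^*$
$$\tr(a\,U_kv)=\langle a,v\rangle,\qquad U_{k-1}v=\int_0^1\sigma_{tz_k}U_kv\,dt\quad(k\geq1).$$

Put $\tau_k=\sum_na_n\,U_k(v_n-P_kv_n)\in\mathcal G_k$. By \eqref{groth}, $\sum_n\langle z_k^*,v_n\rangle a_n=0$ in $V^*$, and so
$$\tau_{k-1}-\int_0^1\sigma_{tz_k}\tau_k\,dt=\Big(\sum_n\langle z_k^*,v_n\rangle a_n\Big)U_{k-1}z_k=0.$$
In particular $\tr\tau_k=\tr\tau_0=1$. For $k\ge1$, choose a charge $m_k$ within $2^{-k}$ of $\tau_k$. Choose $n_k$ so that the Riemann sum $n_k^{-1}\sum_i\sigma_{iz_k/n_k}\tau_k$ is within $2^{-k}$ of $\tau_{k-1}$, and put $m_0=0$. For $k\ge2$, the $k$-th term of \eqref{summable} is at most $2^{2-k}$.
\end{proof}

We say that $F_n\to f$ \emph{in energy} if $F_n\to f$ and $g_{F_n}\to g_f$ in $L^p$. Convergence in $R^{1,p}$ implies convergence in energy.

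\begin{theorem}\label{noAP}
Let $N\ge3$ and suppose that $V$ fails the AP. There are a weight $0<w\in L^1_{\rm loc}(\R^N)$ and a continuous, compactly supported map $f\in W^{1,p}(\R^N,w\mathcal L^N;V)$ such that no sequence of Lipschitz maps converges to $f$ in energy.
\end{theorem}

\begin{proof}
We use Lemma \ref{charges} to build a $V^*$-valued flow on an infinite graph in $\R^N$. The flow will annihilate the increments of all Lipschitz maps, but not those of $f$.

\emph{Step 1: the graph.} Consider the tree of words $c=(i_1,\dots,i_k)$, where $k=|c|\ge0$ and $1\le i_j\le n_j$. The letter $c'$ will range over the children of $c$. Put
$$v_c=\sum_{j\le k}\frac{i_j}{n_j}z_j,\qquad Q_c=v_c+Q_k,\qquad m_c=\frac{\sigma_{v_c}m_k}{n_1\cdots n_k}.$$
Then $Q_{c'}\subset Q_c$, and $Q_c$ has diameter at most $2^{-k}$. By \eqref{summable}, each charge $\sum_{c'}m_{c'}-m_c$ can be written as a finite sum of terms $a(\delta_{v^+}-\delta_{v^-})$, with distinct $v^\pm\in Q_c$, so that the sum of $\|a\|\|v^+-v^-\|$ over all terms and all $c$ is finite. Let $S_c\subset Q_c$ be a finite nonempty set containing these points $v^\pm$ and the supports of $m_c$ and of all $m_{c'}$.

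The \emph{vertices of $c$} are the pairs $(c,v)$ with $v\in S_c$. The \emph{edges of $c$} are of two kinds. Each term $a(\delta_{v^+}-\delta_{v^-})$ gives an edge from $(c,v^-)$ to $(c,v^+)$ with label $a$. Each $v$ in the support of each $m_{c'}$ gives an edge from $(c,v)$ to $(c',v)$ with label $m_{c'}(v)$. Let $\mathcal E_c$ be the set of edges of $c$. An edge $e$ goes from $e^-$ to $e^+$ and has label $a_e$. Setting $f(c,v)=v$, we have
\begin{equation}\label{cost}
\sum_e\|a_e\|\,\|f(e^+)-f(e^-)\|<\infty.
\end{equation}

For a $V$-valued function $\Phi$ on the vertices, write $[m_c,\Phi]=\sum_v\langle m_c(v),\Phi(c,v)\rangle$. Adding the contributions of the two kinds of edges gives
$$\sum_{e\in\mathcal E_c}\langle a_e,\Phi(e^+)-\Phi(e^-)\rangle=\sum_{c'}[m_{c'},\Phi]-[m_c,\Phi].$$
Since $m_0=0$, these identities telescope to
\begin{equation}\label{telescope}
\sum_{|c|<k}\sum_{e\in\mathcal E_c}\langle a_e,\Phi(e^+)-\Phi(e^-)\rangle=\sum_{|c|=k}[m_c,\Phi].
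\end{equation}

\emph{Step 2: the embedding.} Choose positive numbers $d_k\downarrow0$ with
\begin{equation}\label{small}
\sum_kd_k\sum_{|c|=k}\Big(\sum_v\|m_c(v)\|+\sum_{e\in\mathcal E_c}\|a_e\|\Big)<\infty.
\end{equation}
On the curve $t\mapsto(t,t^2,t^3,0,\dots,0)$ choose recursively compact arcs $J_c$ of diameter at most $d_{|c|}$, and place the vertices of $c$ at distinct points of $J_c$. The arcs $J_{c'}$ are to be disjoint subarcs of $J_c$ that avoid these points. Represent each edge by the chord joining its ends. Any four points of the curve are affinely independent. So a chord meets the curve only at its ends, and distinct chords can meet only at a common end. This is where $N\ge3$ is used.

Let $\Gamma$ be the union of all vertices and chords, $K=\bigcap_k\bigcup_{|c|=k}J_c$ and $U=\R^N\setminus K$. The set $K$ is compact and Lebesgue null, and $\Gamma\subset U$. The vertices and chords of $c$ lie within $d_{|c|}$ of every point of $J_c$, and $J_c$ meets $K$. Hence they form a locally finite family in $U$, and $K\subset\overline\Gamma$.

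Fix a smooth nondecreasing $\chi:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Orient each chord $[x,y]$, and extend $f$ to it by
$$f((1-t)x+ty)=(1-\chi(t))f(x)+\chi(t)f(y).$$
We claim that
\begin{equation}\label{near}
\text{each $x_0\in K\cap J_c$ has a neighborhood $O$ with $f(\Gamma\cap O)\subset Q_c$.}
\end{equation}
The vertices and chords of $c$ and of its descendants are mapped into $Q_c$. Those of any other word of length $l\ge|c|$ lie within $d_l$ of the union of the other arcs of level $|c|$, a compact set not containing $x_0$. So all but finitely many of the remaining vertices and chords avoid a fixed neighborhood of $x_0$. None of them contains $x_0$, and \eqref{near} follows.

\emph{Step 3: the map.} For each $x\in U$ choose an open ball $B_x$, with center $x$ and radius less than $\dist(x,K)/2$, and a smooth map $f_x:B_x\to V_0$ as follows.
\begin{itemize}
\item If $x$ is a vertex, take $B_x$ so that $f$ is constant on $\Gamma\cap B_x$, and let $f_x\equiv f(x)$.
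\item If $x$ is interior to a chord, take $B_x$ meeting no vertex and no other chord, and let $f_x=f\circ\pi$, where $\pi$ is the orthogonal projection onto the line of the chord.
\item If $x\notin\Gamma$, take $B_x$ disjoint from $\Gamma$, and let $f_x\equiv f(x')$ for some $x'\in\Gamma$ with $|x-x'|\le2\dist(x,K)$.
\end{itemize}
Gluing the $f_x$ by a locally finite smooth partition of unity gives a smooth extension of $f$ to $U$, constant near each vertex. At an interior point of a chord, all the $f_x$ defined there have the same value and derivative as $f\circ\pi$, and hence so does $f$. Therefore
\begin{equation}\label{length}
\int_e\|Df\|\,ds=\|f(e^+)-f(e^-)\|.
\end{equation}

If $y\in B_x$ and $x_0\in K$, then $\dist(x,K)\le|x-x_0|<2|y-x_0|$. So $f_x(y)$ is a value of $f$ at a point of $\Gamma$ within $6|y-x_0|$ of $x_0$. By \eqref{near} and convexity, $f$ takes values in $Q_c$ near each point of $K\cap J_c$. Hence $f$ extends continuously to $\R^N$. Since $z_j^*$ is constant on $Q_c$ for $|c|\ge j$, the function $\langle z_j^*,f\rangle$ is locally constant near $K$. Multiply $f$ by a smooth cut-off function equal to $1$ near $\Gamma\cup K$. We then have
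\begin{equation}\label{coords}
\langle z_j^*,f\rangle\in C_0^\infty(\R^N)\quad\text{for every }j.
\end{equation}

\emph{Step 4: the weight.} Put $\rho=1+\|Df\|$ on $U$. By \eqref{cost}, \eqref{small} and \eqref{length}, $\sum_e\|a_e\|\int_e\rho\,ds<\infty$. For each vertex $x$ of each $c$, choose $0<\varepsilon_x\le d_{|c|}$ so that $f$ is constant on $\overline B(x,\varepsilon_x)\subset U$. For $|\zeta|\le1$, let $e_\zeta$ be the segment from $e^-+\varepsilon_{e^-}\zeta$ to $e^++\varepsilon_{e^+}\zeta$. Each vertex lies on finitely many edges, so the radii can be taken so small that
$$e_\zeta\subset U\quad\text{and}\quad\int_{e_\zeta}\rho\,ds\le2\int_e\rho\,ds\qquad\text{for all $e$ and }|\zeta|\le1.$$

Average the length measure of $e_\zeta$ over $\zeta$ in the unit ball. The point of $e_\zeta$ with a given affine parameter is uniformly distributed on a ball of radius at least $\min(\varepsilon_{e^-},\varepsilon_{e^+})$. So the average has a bounded density $\omega_e$ with compact support in $U$. For $e\in\mathcal E_c$, this support lies within $2d_{|c|}$ of $K$. Thus $\omega=\sum_e\|a_e\|\omega_e$ has bounded support, is locally bounded on $U$, and satisfies $\int\omega\rho\,dx<\infty$. Define
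$$w=\rho^{-p}(1+\omega\rho),\qquad\mu=w\mathcal L^N.$$
Then $w$ and $w\rho^p$ are locally integrable on $\R^N$, and $w$ is locally bounded away from zero on $U$. In particular $\|Df\|\in L^p(\mu)$.

For a test field $b$, we claim that $\partial_bf=(Df)\vec b$. With this choice, both sides of \eqref{ibp} lie in $V_0$, and by \eqref{coords} they agree under every $z_j^*$. These functionals separate the points of $V_0$. So the claim holds and $f\in W^{1,p}(\R^N,\mu;V)$.

\emph{Step 5: a separating functional.} For $F\in R^{1,p}(\R^N,\mu;V)$ and a vertex $x$, let $\bar F(x)$ be the Lebesgue mean of $F$ over $B(x,\varepsilon_x)$. A smooth real function satisfies $|\bar\varphi(e^+)-\bar\varphi(e^-)|\le\int|\nabla\varphi|\,\omega_e\,dx$. Convergence in $L^p(\mu)$ implies convergence in $L^1_{\rm loc}(U)$, so Lemma \ref{smooth}, applied to the functions $\langle v^*,F\rangle$, gives
\begin{equation}\label{edge}
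\|\bar F(e^+)-\bar F(e^-)\|\le\int g_F\,\omega_e\,dx.
\end{equation}
Since $\omega\le w\rho^{p-1}$ and $\rho^{p-1}\chi_{\{\omega>0\}}\in L^q(\mu)$, we also have
\begin{equation}\label{dominated}
\sum_e\|a_e\|\int g\,\omega_e\,dx=\int g\,\omega\,dx<\infty\qquad\text{for all }0\le g\in L^p(\mu).
\end{equation}
Hence the series
$$\Lambda(F)=\sum_e\langle a_e,\bar F(e^+)-\bar F(e^-)\rangle$$
converges absolutely. By \eqref{telescope}, $\Lambda(F)=\lim_k\sum_{|c|=k}[m_c,\bar F]$.

As $\bar f(c,v)=v$, we get $\Lambda(f)=\lim_k\tr m_k=1$. If $F$ is Lipschitz, then $\sum_vm_c(v)=0$ implies
$$|[m_c,\bar F]|\le2d_{|c|}\Lip(F)\sum_v\|m_c(v)\|,$$
so $\Lambda(F)=0$ by \eqref{small}.

Suppose that Lipschitz maps $F_n$ converge to $f$ in energy. Along a subsequence, $g_{F_n}\le g$ for some $g\in L^p(\mu)$. Also $\bar F_n\to\bar f$ at each vertex. By \eqref{edge}, \eqref{dominated} and dominated convergence, $0=\Lambda(F_n)\to\Lambda(f)=1$, a contradiction.
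\end{proof}

There are reflexive spaces without the AP \cite{Enflo}, so Theorem \ref{noAP} applies to some targets with the RNP. By Lemma \ref{smooth}, real smooth functions are dense in norm for the same weight. Thus the hypothesis on $V$ in the density theorem of \cite{GIZ} cannot be dropped. We do not decide whether it can be weakened to the AP.

Our results combine into the following classification.

\begin{theorem}\label{main}
Let $1\le p<\infty$ and let $V$ be a Banach space. Each property in the first column holds for every Radon measure on $\R^N$ if and only if $V$ satisfies the condition shown.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\upshape
\begin{tabular}{l|c|c|c}
 & $N=1$ & $N=2$ & $N\ge3$\\ \hline
$W^{1,p}=R^{1,p}$ & RNP & RNP & RNP\\
$H^{1,p}=W^{1,p}$ & no condition & no condition & AP\\
$H^{1,p}=R^{1,p}$ & RNP & RNP & RNP and AP\\
Lipschitz maps are dense in $R^{1,p}$ & no condition & RNP & RNP and AP
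\end{tabular}
\end{center}
The last column also gives the necessary and sufficient conditions for these properties to hold on every metric measure space of finite Hausdorff dimension. For the class of all metric measure spaces, the first property is still equivalent to the RNP, and each of the other three holds only for $V=\{0\}$.
\end{theorem}

\begin{proof}
In every case the first row follows from Theorem \ref{WR} and the observation preceding it. In the second row, sufficiency is given by Theorems \ref{HWAP} and \ref{plane}(1), and necessity by Theorem \ref{noAP}. The third property is the conjunction of the first two. In the fourth row, sufficiency follows from the third row and from Theorem \ref{plane}(2). The RNP is necessary for $N\ge2$ by Proposition \ref{noRNP}, and the AP is necessary for $N\ge3$ by Theorem \ref{noAP}. The same results cover the class of spaces of finite Hausdorff dimension, which includes $\R^3$ with any Radon measure.

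Finally, let $v\in V$ be a unit vector and let $f$ be as in Example \ref{scalar}. Then $fv\in W^{1,p}(X,V)$. Composing with a functional that norms $v$ shows that $fv$ is at distance at least $1$ from every Lipschitz map.
\end{proof}

\end{document}
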